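\documentclass[runningheads]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ticket}{\textsc{Ticket Mechanism}}

\begin{document}
\title{Truthful Load Balancing Beyond Makespan\\ with Online Jobs and Offline Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Truthful Load Balancing Beyond Makespan}
\institute{}
\maketitle

\begin{abstract}
We study truthful mechanisms for online load balancing on $m$ related machines, where the goal is to minimize a norm of the completion times. The machines have private speeds and are present from the start, while jobs arrive in adversarial order. For $\ell_q$ norms a constant competitive ratio is known without incentives, but the best known truthful ratio is $\tilde O(m^{\frac1q(1-\frac1q)})$, using randomization. We close this gap with a deterministic truthful mechanism whose ratio is an absolute constant for every $q$. The mechanism is prompt: each job is paid for when it is assigned. It is also constant-competitive for the sum of the $\ell$ largest completion times, and $O(\sqrt{\log m})$-competitive for every symmetric norm. Finally, we show that a polylogarithmic loss is unavoidable in this generality: for some symmetric norms every randomized online algorithm, truthful or not, has ratio $\Omega((\log m/\log\log m)^{1/3})$.
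\end{abstract}

\section{Introduction}
Computing platforms and crowdsourcing markets send a stream of tasks to a fixed pool of providers who work at different rates. The standard model is load balancing on related machines. Jobs appear one at a time, and each must be placed on a machine before the next is seen. A schedule is measured by a norm of the machines' completion times. The makespan looks only at the worst machine, whereas $\ell_q$ norms and other symmetric norms weigh the worst machine against the total effort.

A constant competitive ratio for makespan goes back to Aspnes et al.~\cite{AAFPW}. The $\ell_q$ norms resisted for two more decades, until Im, Kell, Panigrahi and Shadloo~\cite{IKPS} gave a constant-competitive algorithm. These algorithms need the speeds, which in a market are private. A mechanism must therefore pay the machines so that each prefers to report its true speed~\cite{AT}. Since a machine takes part in the whole process, it may lie in order to trade early jobs for later ones.

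Wang, Xu and Zhang~\cite{WXZ} gave the first nontrivial truthful online mechanism for $\ell_q$ norms. It is truthful in expectation and has ratio $\tilde O(m^{\frac1q(1-\frac1q)})$, which is $\tilde O(m^{1/4})$ for the Euclidean norm. They observe that the algorithm of~\cite{IKPS} lacks the monotonicity that truthfulness requires. This leaves open whether incentives really cost a polynomial factor.

We show that they cost only a constant factor. Our starting point is an idea that Feldman, Fusco, Leonardi, Mauras and Reiffenh\"auser~\cite{FFLMR} developed for matching online items to offline buyers. If payments are prompt, truthfulness must hold wherever the input happens to stop, and so a buyer's bid cannot influence \emph{which} item she gets. They use this \emph{critical item property} to prove lower bounds. We derive its counterpart for machines and use it as a design rule.

\subsection{Our Results and Techniques}
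Table~\ref{tab} lists our bounds. All upper bounds come from one deterministic prompt mechanism, with parameters that depend only on the norm.

\begin{table}[t]
\centering\small
\begin{tabular}{lll}
\toprule
Objective & Earlier work & This paper\\
\midrule
$\ell_q$, $1<q<\infty$ & $\tilde O(m^{\frac1q(1-\frac1q)})$, truthful in expectation~\cite{WXZ} & $O(1)$ (Theorem~\ref{thm:lq})\\
$\Top_\ell$ & $O(\log^2 m)$, not truthful~\cite{KMS} & $O(1)$ (Theorem~\ref{thm:lq})\\
symmetric norms & $O(\log^2 m)$, not truthful~\cite{KMS} & $O(\sqrt{\log m})$ (Theorem~\ref{thm:sym})\\
 & & $\Omega((\log m/\log\log m)^{1/3})$ (Theorem~\ref{thm:lb})\\
\bottomrule
\end{tabular}
\caption{Summary of results. The algorithm of~\cite{KMS} also handles unrelated machines.}
\label{tab}
\end{table}

\paragraph{Prompt mechanisms.}
We first show that promptness forces monotonicity job by job: up to ties, a machine that reports a higher speed keeps every job it had. We meet this requirement by separating jobs from reports. Each job receives a \emph{ticket} that depends only on job sizes. The reports determine a speed threshold for each ticket. Among the machines that meet the threshold, the ticket goes to an owner who never loses it to a rise of the threshold that it still meets.

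\paragraph{$\ell_q$ and $\Top_\ell$ norms.}
The mechanism is $O(\alpha)$-competitive whenever the dual norm is within a factor $\alpha$ of a weighted $\ell_\gamma$ norm of the sorted coordinates. This holds with $\alpha\le 4$ for $\ell_q$ and $\Top_\ell$ norms, so the ratio depends on none of $m$, $q$ and $\ell$. We have not optimized the constant.

\paragraph{General symmetric norms.}
An ellipsoid argument gives $\alpha=O(\sqrt{\log m})$ for every symmetric norm. We then show that no online algorithm is constant-competitive for all symmetric norms. To our knowledge, both bounds are new even when speeds are public.

\paragraph{Remark.}
Job sizes are public throughout. The mechanism of~\cite{WXZ} is also truthful in expectation for jobs that report their sizes, and we make no such claim. Its ratio is nevertheless the best we know of when only the machines are strategic.

\subsection{Related Work}
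Archer and Tardos~\cite{AT} introduced selfish related machines and, following Myerson~\cite{Myerson}, characterized truthfulness by monotonicity of the total work. Offline, Epstein, Levin and van Stee~\cite{ELS} give truthful approximation schemes, including for $\ell_q$ norms. Auletta et al.~\cite{ADPP} began the online study with two machines, and Li, Li and Wu~\cite{LLW} treat further special cases. The closest work is~\cite{WXZ}, which also obtains $O(\log m)$ for makespan. Like us, they round speeds to powers of two, and their fractional assignment is monotone job by job. Feldman, Fiat and Roytman~\cite{FFR} study selfish jobs and public speeds.

Cole, Dobzinski and Fleischer~\cite{CDF} defined prompt mechanisms. A version of the critical item property for identical items appears in Babaioff, Blumrosen and Roth~\cite{BBR}.

For symmetric norms and unrelated machines, Chakrabarty and Swamy~\cite{CS} give a constant offline approximation, and Kesselheim, Molinaro and Singla~\cite{KMS} an $O(\log^2m)$-competitive algorithm. Sampling a sorted vector at geometrically spaced ranks is standard in this area. Our tickets reduce the problem to \emph{ordinal} scheduling~\cite{LSV}, and a separate round robin for each size class appears in Epstein et al.~\cite{ELLMR}. Our owner rule resembles consistent hashing~\cite{Karger}. Our lower bound combines nested scales and a random instance, as in~\cite{FFLMR}, with a branching adversary like those used for online set cover~\cite{AAABN}.

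\section{Preliminaries}
There are $m\ge2$ machines, and machine $i$ has a private speed $s_i>0$. The machines report speeds at the start. Then a finite sequence of jobs with sizes $p_j>0$ arrives, and each job is assigned irrevocably on arrival. If machine $i$ receives total work $w_i$, its completion time is $C_i=w_i/s_i$, and its utility is its total payment minus $C_i$.

A deterministic mechanism is \emph{truthful} if reporting the true speed maximizes a machine's utility for every job sequence and all reports of the others. It is \emph{prompt} if a machine is paid only when it receives a job, in an amount fixed at that moment. A prompt mechanism is \emph{individually rational} if each such payment covers a truthful machine's cost $p_j/s_i$.

The objective is $\|C\|$ for a given \emph{symmetric} norm on $\mathbb R^m$, that is, one invariant under permutations and sign changes. Such a norm is monotone on nonnegative vectors. Examples are the $\ell_q$ norms and $\Top_\ell$, the sum of the $\ell$ largest absolute values. We write $\opt$ for the offline optimum. An algorithm is $c$-competitive if $\E\|C\|\le c\cdot\opt$ on every input.

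Logarithms are in base two, and $L=\lfloor\log m\rfloor+1$. The indices $f$ and $g$ range over $\{0,\dots,L-1\}$. We write $p_{(k)}$ for the $k$-th largest job size, or $0$ if there are fewer than $k$ jobs, and $s_{(r)}$ for the $r$-th largest speed. A vector is \emph{sorted} if it is nonnegative and nonincreasing. Every sorted $v\in\mathbb R^m$ satisfies
\begin{equation}\label{eq:dyadic}
\sum_g 2^{g-1}v_{2^g}\le\sum_{r=1}^m v_r\le\sum_g 2^g v_{2^g}.
\end{equation}
The dual norm $\|\cdot\|_*$ is symmetric too. By rearrangement, each sorted $x$ has a sorted $\xi$ with $\|\xi\|_*\le1$ and $\langle x,\xi\rangle=\|x\|$. The same holds with the two norms exchanged.

\begin{definition}[gauge]
A \emph{gauge} consists of weights $\Phi_0,\dots,\Phi_{L-1}>0$ and an exponent $\gamma\in[1,\infty)$. For sorted $\xi$ let $|\xi|=(\sum_g\Phi_g\xi_{2^g}^\gamma)^{1/\gamma}$. It is an \emph{$\alpha$-gauge} for $\|\cdot\|$ if $|\xi|\le\|\xi\|_*\le\alpha|\xi|$ for all sorted $\xi$.
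\end{definition}

\section{Prompt truthful mechanisms}
\subsection{The critical job property}
As in~\cite{FFLMR}, we compare a job sequence with its prefixes.

\begin{lemma}[critical job property]\label{lem:crit}
Fix a machine $i$, the other reports, and the first $j$ jobs. In a deterministic, prompt, truthful and individually rational mechanism there is $z\in[0,\infty]$ such that $i$ receives job $j$ at every report above $z$, and at only countably many reports below $z$.

Conversely, suppose that in an online assignment rule the reports at which $i$ receives $j$ always form an upward closed set with positive infimum $z$. Then paying $p_j/z$ for job $j$ gives a prompt, truthful and individually rational mechanism.
\end{lemma}
\begin{proof}
Let $U_j(c)$ be the utility of a truthful machine $i$ of speed $1/c$ if the input ends after job $j$. By truthfulness $U_j$ is a maximum of affine functions, one for each report. So it is convex, and its derivative, where it exists, is minus the work received.

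Hence $\Delta=U_j-U_{j-1}$ is locally Lipschitz. Outside a countable set, its derivative is $-p_j$ if $i$ receives $j$ and $0$ otherwise. Thus $\Delta$ is nonincreasing. It is nonnegative by individual rationality, and by promptness it vanishes when $i$ does not receive $j$. Take $1/z=\sup\{c:\Delta(c)>0\}$, with $\sup\emptyset=0$. For $c<1/z$ we have $\Delta(c)>0$, so $i$ receives $j$. For $c>1/z$ the derivative of $\Delta$ is zero, which proves the first claim.

For the converse, $z$ does not depend on $i$'s report, and job $j$ is worth $p_j(1/z-1/s_i)$ to $i$. A truthful report obtains every job of positive worth and none of negative worth.
\end{proof}

\subsection{The Ticket Mechanism}
Fix a gauge $(\Phi,\gamma)$. Let $\sigma_i$ be the reported speed of $i$, rounded down to a power of two. The mechanism has three ingredients.

\paragraph{Tickets.}
Job $j$ belongs to class $\lceil\log p_j\rceil$. The $k$-th job to arrive in a class receives ticket $k$. For $t\ge0$, \emph{block} $t$ consists of the tickets $2^t\le k<2^{t+1}$. We write $\bar t=\min(t,L-1)$.

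\paragraph{Thresholds.}
Let $\tau_g$ be the $2^g$-th largest rounded speed, and set
\[
\pi_g=\Phi_g\tau_g^\gamma,\qquad y_t=\pi_0+\dots+\pi_{\bar t},\qquad y_{-1}=0.
\]
For a ticket $k$ in block $t$, let $u_k=k/2^{t+2}\in[\frac14,\frac12)$ and
\[
g(k)=\min\{g:\ y_g\ge u_ky_t\},\qquad \theta_k=\tau_{g(k)}.
\]
This definition gives
\begin{equation}\label{eq:range}
g(k)\le\bar t,\qquad y_{g(k)}\ge y_t/4,\qquad y_{g(k)-1}<y_t/2.
\end{equation}

\paragraph{Owners.}
For a power of two $\theta\le\tau_0$, the \emph{pool} is $P(\theta)=\{i:\sigma_i\ge\theta\}$. Let $D(\theta)$ be the largest power of two that is at most $|P(\theta)|$. Split $\{0,1,2,\dots\}$ into consecutive \emph{$\theta$-windows} of length $D(\theta)$, where $0$ is a dummy ticket. Each $2\theta$-window lies inside a $\theta$-window.

If $P(\theta)$ contains all machines, the owner of ticket $k$ is $o_\theta(k)=1+(k\bmod D(\theta))$. We obtain $o_{2\theta}$ from $o_\theta$ separately in each $2\theta$-window. Tickets whose owner lies in $P(2\theta)$ keep their owner. Then each remaining ticket, in increasing order, goes to the lowest-indexed machine of $P(2\theta)$ that owns nothing in the window. Such a machine exists because $D(2\theta)\le|P(2\theta)|$. By induction:
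\begin{enumerate}
\item[(O1)] The tickets of a $\theta$-window have distinct owners under $o_\theta$, all in $P(\theta)$.
\item[(O2)] If $\theta\le\theta'$ and $o_\theta(k)\in P(\theta')$, then $o_{\theta'}(k)=o_\theta(k)$.
\item[(O3)] The map $o_\theta$ depends only on the pools $P(\theta')$ with $\theta'\le\theta$.
\end{enumerate}

\begin{center}
\fbox{\parbox{0.9\linewidth}{
\ticket$(\Phi,\gamma)$\\[2pt]
\textbf{Initialization:} Collect the reports and round them down to powers of two.\\
\textbf{When job $j$ arrives:}\\
1. Compute its ticket $k$ and the threshold $\theta_k$.\\
2. Assign it to $i=o_{\theta_k}(k)$. We say that $i$ \emph{holds} ticket $k$.\\
3. Pay $p_j/z$ to $i$, where $z$ is the least report at which $i$ would hold $k$.
}}
\end{center}

\begin{theorem}\label{thm:truth}
For every gauge, the \ticket{} is prompt, truthful and individually rational.
\end{theorem}
\begin{proof}
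Tickets do not depend on reports. By Lemma~\ref{lem:crit}, it suffices to show that the reports at which $i$ holds a given ticket $k$ form an upward closed set with positive infimum. Suppose $i$ holds $k$, which lies in block $t$. Write $g=g(k)$, so that $\tau_g\le\sigma_i$. Let $i$ raise its report, and mark the new quantities with primes. We claim that
\begin{equation}\label{eq:mono}
\theta_k\le\theta_k'\le\sigma_i'.
\end{equation}

Clearly $\tau_f'\ge\tau_f$ for all $f$. For $f>g$ equality holds, because fewer than $2^f$ machines are faster than $\tau_f$ after the change. Indeed, if $\tau_f<\sigma_i$, their number does not change. Otherwise $\tau_f=\tau_g$, and their number grows from at most $2^g-1$ to at most $2^g$. So $y_g$ and $y_t$ grow by the same amount, and $y_g'\ge u_ky_t'$. Hence the new index $g'$ is at most $g$, and $\theta_k'=\tau'_{g'}\ge\tau_g$.

Now suppose $\tau'_{g'}>\sigma_i'$. Then $i$ is not among the $2^{g'}$ fastest machines, so $\tau_f=\tau_f'$ for all $f\le g'$. This gives $y_{g'}=y'_{g'}\ge u_ky_t$, and so $g=g'$. But then $\tau_g>\sigma_i'\ge\sigma_i$, a contradiction. This proves~\eqref{eq:mono}.

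The pools up to $\theta_k$ are unchanged, so $o'_{\theta_k}(k)=i$ by (O3). By~\eqref{eq:mono} and (O2), machine $i$ still holds $k$.

Finally, \eqref{eq:range} gives $\sigma_i^\gamma\sum_f\Phi_f\ge\sum_{f=g}^{\bar t}\pi_f>y_t/2\ge\Phi_0\tau_0^\gamma/2$. Since $\tau_0$ is at least the rounded speed of another machine, the infimum is positive.
\end{proof}

\section{The competitive ratio}
\begin{theorem}\label{thm:main}
When run with an $\alpha$-gauge for $\|\cdot\|$, the \ticket{} is $2^{16}\alpha$-competitive.
\end{theorem}

The proof consists of the four lemmas below. The first two bound $\|C\|$ by a linear expression. The third charges this expression to the jobs at suitable prices, and the fourth shows that the optimum must pay these prices as well.

Let $a_t=p_{(2^t)}$. Let $\omega_t$ be the smallest threshold in block $t$, and let $H_t=\{g\le\bar t:y_g\ge y_t/4\}$. For $\theta\in\{\tau_0,\dots,\tau_{L-1}\}$, let $g_\theta$ be the largest $g$ with $\tau_g=\theta$, so that $D(\theta)=2^{g_\theta}$. Define
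\[
A_\theta=\frac{4}{\theta D(\theta)}\sum_t\frac{2^ta_t}{y_t}\sum_{g\in H_t:\,\tau_g=\theta}\pi_g,
\qquad
B_t=\frac1{\omega_t}\sum_{t'\ge t:\ y_{t'}\le4y_t}a_{t'}.
\]
The first quantity accounts for evenly spread work, and the second for rounding errors. Let $X_g$ be the largest of the numbers $A_\theta$ with $g_\theta=g$ and $B_t$ with $\bar t=g$. Define the sorted vector $x\in\mathbb R^m$ by $x_r=\max\{X_g:2^g\ge r\}$, where an empty maximum is $0$.

\begin{lemma}\label{lem:env}
$\|C\|\le128\|x\|$.
\end{lemma}
\begin{proof}
At most one job of each class $c$ has ticket $k$. If there is one, the class has at least $k$ jobs, so $2^c<2p_{(k)}$. Summing over classes, the jobs with ticket $k$ have total size at most $4p_{(k)}$. This is at most $4a_t$ when $k$ is in block $t$.

Let $w_{i,\theta}$ be the work that $i$ receives through tickets of threshold $\theta$. It is zero unless $\theta\le\sigma_i$, so
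\[
C_i\le\sum_{\theta\le\sigma_i}\frac{\theta}{\sigma_i}\cdot\frac{w_{i,\theta}}{\theta}\le2\max_\theta\frac{w_{i,\theta}}{\theta}.
\]
Fix $\theta$ with $w_{i,\theta}>0$ and let $D=D(\theta)$. By (O1), $i$ holds at most one ticket of threshold $\theta$ in each $\theta$-window. We distinguish two kinds of blocks.

The blocks with $2^t<D$ all lie in the first window. So $i$ holds at most one such ticket among them. If it is in block $t_1$, it contributes at most $4a_{t_1}/\theta\le4B_{t_1}$ to $w_{i,\theta}/\theta$.

Let $T$ be the set of blocks with $2^t\ge D$ that contain a ticket of threshold $\theta$. For $t\in T$, each such ticket has $y_{g-1}<u_ky_t\le y_g$ for some $g\in H_t$ with $\tau_g=\theta$. These $g$ are consecutive. So the tickets lie in an interval of length
\[
\lambda_t=\frac{2^{t+2}}{y_t}\sum_{g\in H_t:\,\tau_g=\theta}\pi_g,
\]
and they meet at most $\lambda_t/D+2$ windows. Moreover $y_{g_\theta}\le y_t\le4y_{g_\theta}$, by $t\ge g_\theta$ and~\eqref{eq:range}. With $t_0=\min T$, every $t\in T$ therefore has $y_t\le4y_{t_0}$, and $\theta\ge\omega_{t_0}$. Thus the blocks of $T$ contribute at most $4(A_\theta+2B_{t_0})$. Altogether, omitting terms that do not occur,
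\[
w_{i,\theta}/\theta\le4(A_\theta+2B_{t_0}+B_{t_1}).
\]

Let $S_g$ be the set of machines that lie in a pool of size less than $2^{g+1}$ or hold a ticket less than $2^{g+1}$. These sets increase with $g$. Since pools are nested, $|S_g|<2^{g+2}$. Our machine $i$ belongs to $S_{g_\theta}$, hence to $S_{\bar t_0}$, and it belongs to $S_{t_1}$. It follows that $C_i\le32\max\{X_g:i\in S_g\}$ for every machine with $C_i>0$.

Take $\lambda\ge0$. If $g$ is the largest index with $X_g>\lambda$, exactly $2^g$ entries of $x$ exceed $\lambda$, and all machines with $C_i>32\lambda$ lie in $S_g$. If there is no such index, there is no such machine. So the $r$-th largest completion time is at most $32x_{\lceil r/4\rceil}$. Hence $C$ is a sum of four nonnegative vectors, each dominated by a permutation of $32x$.
\end{proof}

\begin{lemma}\label{lem:dual}
There are $\zeta_0\ge\dots\ge\zeta_{L-1}\ge0$ with $\sum_g\Phi_g\zeta_g^\gamma\le1$ and $\|x\|\le\sum_g2^gX_g\zeta_g$.
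\end{lemma}
\begin{proof}
Take a sorted $\xi$ with $\|\xi\|_*\le1$ and $\langle x,\xi\rangle=\|x\|$. Replace $\xi$ by its average on each maximal interval where $x$ is constant. The result is a convex combination of permutations of $\xi$. It is still sorted and has the same two properties. Set $\zeta_g=\xi_{2^g}$. The first inequality follows from $|\xi|\le\|\xi\|_*$. Each maximal interval on which $x$ is constant and positive ends at some $2^g$, and $x=X_g$ on it. It therefore contributes at most $2^gX_g\zeta_g$ to $\langle x,\xi\rangle$.
\end{proof}

We now define the price of block $t$, which is nonincreasing in $t$:
\[
\rho_t=\Big(\sum_{g:\ y_g\ge y_t/16}\frac{\Phi_g\zeta_g^\gamma}{y_g}\Big)^{1/\gamma}.
\]

\begin{lemma}\label{lem:price}
$\sum_g2^gX_g\zeta_g\le8\sum_t2^ta_t\rho_t$.
\end{lemma}
\begin{proof}
Let $\eta_t=(\sum_{g\in H_t}\Phi_g\zeta_g^\gamma/y_t)^{1/\gamma}$. Every $g\in H_t$ has $y_t/4\le y_g\le y_t$, so
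\begin{equation}\label{eq:eta}
\eta_t\le\rho_{t'}\qquad\text{whenever }y_{t'}\le4y_t.
\end{equation}
The left side of the lemma is at most $\sum_\theta D(\theta)A_\theta\zeta_{g_\theta}+\sum_t2^tB_t\zeta_{\bar t}$. We bound the two sums in turn.

If $\tau_g=\theta$, then $\zeta_{g_\theta}\le\zeta_g$. The weights $\pi_g/y_t$ for $g\in H_t$ sum to at most one, so Jensen's inequality gives
\[
\sum_\theta D(\theta)A_\theta\zeta_{g_\theta}\le4\sum_t2^ta_t\sum_{g\in H_t}\frac{\pi_g}{y_t}\cdot\frac{\zeta_g}{\tau_g}\le4\sum_t2^ta_t\eta_t\le4\sum_t2^ta_t\rho_t.
\]

For the second sum, write $\omega_t=\tau_g$, where $g=g(k)$ for a ticket $k$ of block $t$. By~\eqref{eq:range},
\[
y_t/2<\sum_{f=g}^{\bar t}\pi_f\le\omega_t^\gamma\sum_{f=g}^{\bar t}\Phi_f.
\]
Each of these $f$ lies in $H_t$ and has $\zeta_f\ge\zeta_{\bar t}$. Hence $\zeta_{\bar t}/\omega_t\le2^{1/\gamma}\eta_t\le2\eta_t$. Using~\eqref{eq:eta},
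\[
\sum_t2^tB_t\zeta_{\bar t}\le2\sum_{t'}a_{t'}\rho_{t'}\sum_{t\le t'}2^t\le4\sum_{t'}2^{t'}a_{t'}\rho_{t'}.
\]
\end{proof}

\begin{lemma}\label{lem:opt}
$\sum_t2^ta_t\rho_t\le64\alpha\cdot\opt$.
\end{lemma}
\begin{proof}
Put $\rho(k)=\rho_{\lceil\log k\rceil}$. Since the $p_{(k)}$ are nonincreasing, $\sum_t2^ta_t\rho_t\le2\sum_kp_{(k)}\rho(k)$. Let $x^*$ be the sorted vector of optimal completion times. The $k$ largest jobs occupy at most $k$ machines, so by rearrangement
\[
p_{(1)}+\dots+p_{(k)}\le\sum_{r\le\min(k,m)}x_r^*s_{(r)}.
\]
Let $z_r=s_{(r)}\rho(r)$ for $r\le m$, which defines a sorted vector. As $\rho$ is nonnegative and nonincreasing, summation by parts gives
\[
\sum_kp_{(k)}\rho(k)\le\langle x^*,z\rangle\le\opt\cdot\|z\|_*\le\alpha\cdot\opt\cdot|z|.
\]
Finally $z_{2^g}\le2\tau_g\rho_g$, so
\[
|z|^\gamma\le2^\gamma\sum_g\pi_g\rho_g^\gamma=2^\gamma\sum_f\frac{\Phi_f\zeta_f^\gamma}{y_f}\sum_{g:\ y_g\le16y_f}\pi_g\le16\cdot2^\gamma.
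\]
The last step holds because the inner sum equals some $y_g\le16y_f$. Hence $|z|\le32$.
\end{proof}

Chaining Lemmas~\ref{lem:env}--\ref{lem:opt} gives $\|C\|\le128\cdot8\cdot64\,\alpha\cdot\opt$, which proves Theorem~\ref{thm:main}.

\section{$\ell_q$ and $\Top_\ell$ norms}
It remains to find good gauges.

\begin{theorem}\label{thm:lq}
For every $\ell_q$ norm with $q\in[1,\infty]$, and every $\Top_\ell$ norm, there is a deterministic, prompt, truthful and individually rational mechanism with competitive ratio at most $2^{18}$.
\end{theorem}
\begin{proof}
For $q=1$ it is optimal to give every job to the fastest machine, with ties broken by index. Lemma~\ref{lem:crit} supplies the payments.

For $q>1$ the dual norm is $\ell_\gamma$, where $1/q+1/\gamma=1$. Take $\Phi_g=2^{g-1}$. By~\eqref{eq:dyadic}, $|\xi|^\gamma\le\|\xi\|_\gamma^\gamma\le2|\xi|^\gamma$, so this is a $2$-gauge.

The dual of $\Top_\ell$ is $\max(\|\xi\|_\infty,\|\xi\|_1/\ell)$. Take $\gamma=1$ and $|\xi|=\frac12\xi_1+\frac1{2\ell}\sum_g2^{g-1}\xi_{2^g}$. By~\eqref{eq:dyadic}, this is a $4$-gauge. In both cases Theorems~\ref{thm:truth} and~\ref{thm:main} apply.
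\end{proof}

\section{General symmetric norms}
\subsection{Prompt deterministic truthful mechanisms}
A gauge has only $L$ weights. We can therefore use the argument behind John's ellipsoid~\cite{John} in dimension $L$ instead of $m$.

\begin{theorem}\label{thm:sym}
For every symmetric norm there is a deterministic, prompt, truthful and individually rational mechanism with competitive ratio $O(\sqrt{\log m})$.
\end{theorem}
\begin{proof}
We construct a $2\sqrt L$-gauge with $\gamma=2$. Let $F$ be the set of $\Psi\in\mathbb R_{\ge0}^L$ such that $\sum_g\Psi_g\xi_{2^g}^2\le1$ for all sorted $\xi$ with $\|\xi\|_*\le1$. This set is convex and compact, and it contains a positive vector. Let $\Phi\in F$ maximize $\prod_g\Phi_g$. Then $|\xi|\le\|\xi\|_*$ for sorted $\xi$. First-order optimality gives $\sum_g\Psi_g/\Phi_g\le L$ for every $\Psi\in F$.

Let $v$ be sorted with $\|v\|\le1$, and put $Z_g=2^{g-1}v_{2^g}$. For sorted $\xi$ with $\|\xi\|_*\le1$, \eqref{eq:dyadic} gives $\sum_gZ_g\xi_{2^g}\le\langle v,\xi\rangle\le1$. So $(Z_g^2)_g\in F$, and $\sum_gZ_g^2/\Phi_g\le L$. For any sorted $\xi$, \eqref{eq:dyadic} and the Cauchy--Schwarz inequality now yield
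\[
\langle v,\xi\rangle\le2\sum_gZ_g\xi_{2^g}\le2\sqrt L\,|\xi|.
\]
Maximizing over $v$ gives $\|\xi\|_*\le2\sqrt L|\xi|$. Theorems~\ref{thm:truth} and~\ref{thm:main} complete the proof.
\end{proof}

\subsection{A lower bound for randomized algorithms}
One might hope that the constant of Theorem~\ref{thm:lq} extends to all symmetric norms. It does not, even with public speeds. In our instance, each batch of jobs fits on either of two groups of machines, and the right choice is revealed only afterwards. The norm makes the right choices cheap together and the wrong ones expensive together.

Let $d\ge2$ and $M=d^3$. The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:sets}
There are sets $E(w)\subseteq[M]$ of size $d$, one for each binary string $w$ of length less than $d$, with the following properties. Sets of strings of different lengths are disjoint. For $\beta\in\{0,1\}^d$, let
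\[
V_\beta=\{2e-\beta_h:h\in[d],\ e\in E(\beta_{<h})\},\qquad
W_\beta=\{2e-1+\beta_h:h\in[d],\ e\in E(\beta_{<h})\},
\]
where $\beta_{<h}$ is the prefix of length $h-1$. Then $|W_\beta\cap V_{\beta'}|\le7d$ for all $\beta,\beta'$.
\end{lemma}

\begin{theorem}\label{thm:lb}
For every sufficiently large $m$ there are speeds and a symmetric norm for which every randomized online algorithm has competitive ratio $\Omega((\log m/\log\log m)^{1/3})$.
\end{theorem}
\begin{proof}
Let $d$ be the largest integer with $2d^{20d^3}\le m$, so $d=\Theta((\log m/\log\log m)^{1/3})$. Put $R=d^5$. For $a\in[2M]$, group $a$ has $n_a=R^{2a}$ machines of speed $R^{\lceil a/2\rceil-a}$. These speeds are nonincreasing in $a$, and the groups use at most $2R^{4M}\le m$ machines. The remaining machines get the speed of the last group. Define the symmetric norm
\[
\|v\|=\max\Big\{\max_aT_a(v),\ \max_\beta\sum_{a\in W_\beta}T_a(v)\Big\},\qquad T_a(v)=\frac{\Top_{n_a}(v)}{R^a}.
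\]

\emph{Batch} $e\in[M]$ consists of $n_{2e}$ jobs of size $R^{-3e}$, with total work $R^e$. Draw $\beta\in\{0,1\}^d$ uniformly. In round $h=1,\dots,d$, release the batches $e\in E(\beta_{<h})$. There are $d^2$ batches in total.

We first bound the optimum. Spread each batch $e$ of round $h$ evenly over group $a=2e-\beta_h$. Each machine of that group finishes at time $R^{-a}$, so the group's completion times sum to $R^a$. For the resulting vector $v$ and any $a$, the groups before $a$ contribute at most $R^a/(R-1)$ to $\Top_{n_a}(v)$. The groups after $a$ contribute at most $n_aR^{-a-1}=R^{a-1}$. Hence $T_a(v)\le\mathbf 1[a\in V_\beta]+3/R$. By Lemma~\ref{lem:sets}, $\opt\le7d+3d^2/R\le8d$.

Now consider an online algorithm with completion times $C$. For a released batch $e$, let $\phi_e^-$ be the fraction of its work placed on groups before $2e-1$. Let $\phi_e^0$ be the fraction on group $2e-1$, and $\phi_e^1$ the remaining fraction. Then:
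\begin{itemize}
\item $T_{2e-1}(C)\ge\phi_e^0$, since group $2e-1$ has $n_{2e-1}$ machines of speed $R^{1-e}$.
\item $T_{2e}(C)\ge\phi_e^1$, since those jobs occupy at most $n_{2e}$ machines, each of speed at most $R^{-e}$.
\item If a group $a\le2e-2$ receives a fraction $\phi$, then $\|C\|\ge T_a(C)\ge\phi R^{e-\lceil a/2\rceil}\ge\phi R$. Summing over these groups gives $\phi_e^-\le2M\|C\|/R=2\|C\|/d^2$.
\end{itemize}
The batches of round $h$ and their fractions depend only on $\beta_{<h}$ and the algorithm's coins. So they are independent of $\beta_h$. Using the term of the norm that corresponds to $W_\beta$,
\[
\E\|C\|\ge\E\sum_{h}\sum_{e\in E(\beta_{<h})}\phi_e^{\beta_h}
=\frac12\,\E\sum_{h}\sum_{e\in E(\beta_{<h})}(1-\phi_e^-)\ge\frac{d^2}2-\E\|C\|.
\]
Thus $\E\|C\|\ge d^2/4$, and for some $\beta$ the ratio is at least $d/32$.
\end{proof}

\section{Conclusions}
For $\ell_q$ and $\Top_\ell$ norms on related machines, online arrival and private speeds together cost only a constant factor, even with determinism and prompt payments. For general symmetric norms the optimal ratio is polylogarithmic, with or without incentives. We have not determined its exponent, which lies between $1/3$ and $1/2$. Other natural questions are how small the constants can be made, and whether these guarantees survive when job sizes are private too.

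\appendix
\section{Proof of Lemma~\ref{lem:sets}}
Identify $[M]$ with $[d]^3$. For each string $w$ of length $h-1$ and each $b\in[d]$, draw $c_{w,b}\in[d]$ uniformly and independently. Set $E(w)=\{(h,b,c_{w,b}):b\in[d]\}$. These sets have size $d$, and sets of strings of different lengths are disjoint. In particular, a common element of $W_\beta$ and $V_{\beta'}$ comes from the same index $h$ in both.

If $\beta_h=\beta_h'$, index $h$ contributes nothing, since its elements have opposite parities in the two sets. This settles the case $\beta=\beta'$. Otherwise let $h_0$ be the first position where the strings differ. Smaller indices contribute nothing, and $h_0$ contributes $d$ elements.

For $h>h_0$ the prefixes $\beta_{<h}$ and $\beta'_{<h}$ differ. The contribution of these indices is at most the number of pairs $(h,b)$ with $h>h_0$ and $c_{\beta_{<h},b}=c_{\beta'_{<h},b}$. This is a sum of at most $d^2$ independent indicators, each of mean $1/d$. It reaches $6d$ with probability at most
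\[
\binom{d^2}{6d}d^{-6d}\le(\mathrm e/6)^{6d}<4^{-d}.
\]
There are fewer than $4^d$ ordered pairs $\beta\ne\beta'$, so some outcome satisfies $|W_\beta\cap V_{\beta'}|\le7d$ for all of them. \qed

\end{document}
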